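\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\hP}{\widehat P}
\newcommand{\hE}{\widehat E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\begin{document}

\title[Speedup, backtracking and Sinai's walk]{Exact annealed asymptotics for random walk in random environment: speedup, backtracking and Sinai's walk}
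\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a random walk on $\Z$ in a uniformly elliptic iid environment with local drifts of both signs. Exact asymptotics of its annealed large deviations are known for slowdown. We find the asymptotics of $\P(X_n=x)$, up to a factor $1+o(1)$, for speedup, for backtracking and in the recurrent case. Above an explicit critical speed a saddle point formula holds. If the walk backtracks more slowly than the critical speed, the deviation is caused by one trap, and the factor $n^{-1/2}$ is replaced by a power of $n$ that differs from the slowdown exponent. For Sinai's walk we cover all distances $|x|\le(1-\delta)n$. The passage from the Kesten--Golosov law to large deviations takes place at distance $\log^3n$ and is described by the Gamma function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random walk in random environment}
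Let $\om=(\om_i)_{i\in\Z}$ be iid random variables with values in $(0,1)$ and joint law $P$. Under the quenched law $\P^i_\om$, the Markov chain $X$ starts at $i$ and jumps from $j$ to $j+1$ with probability $\om_j$, and otherwise to $j-1$. We write $\P_\om=\P_\om^0$ and denote by $\P$ the annealed law, obtained by averaging $\P_\om$ over $P$. Put
$$
A_i=\frac{1-\om_i}{\om_i},\qquad A=A_0,\qquad T_x=\inf\{n\ge0:X_n=x\}.
$$
Our standing assumption is that, for some $\delta_0>0$,
\begin{equation}\label{eq:ass}
P(\delta_0\le\om_0\le1-\delta_0)=1,\qquad P(A>1)>0,\qquad P(A<1)>0.
\end{equation}
By Solomon's theorem \cite{Sol}, $X$ is recurrent if $\E\log A=0$ and transient to the right if $\E\log A<0$. If $\E A<1$, it has the positive speed $v=(1-\E A)/(1+\E A)$. The limit laws are due to Kesten, Kozlov and Spitzer \cite{KKS} in the transient case and to Sinai \cite{Sin} in the recurrent case.

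Large deviation principles for $X_n/n$ were proved by Greven and den Hollander \cite{GdH} under $\P_\om$ and by Comets, Gantert and Zeitouni \cite{CGZ} under $\P$. Subexponential slowdown was studied by Dembo, Peres and Zeitouni \cite{DPZ}, and slowdown, speedup and backtracking on sublinear scales by Fribergh, Gantert and Popov \cite{FGP}. Comets and Popov \cite{CP} treated quenched moderate deviations of Sinai's walk. For diffusions in a Brownian potential see Hu and Shi \cite{HS} and Talet \cite{Tal}. These works describe the logarithm of the probability. For slowdown, the probability itself was found by Buraczewski and Dyszewski. We will use the following part of their results (Theorems 1.2 and 2.1 and Lemma 3.2 in the arXiv version of \cite{BD}; the last bound goes back to \cite{KKS}).

\begin{lem}[Buraczewski, Dyszewski \cite{BD}]\label{lem:BD}
Suppose that $\E A^\al=1$ for some $\al>1$ and that $\log A$ is nonarithmetic. There is $\cC_0>0$ such that
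$$
\P(T_x-x/v>y)\sim\cC_0\,xy^{-\al}\qquad(x\to\infty),
$$
uniformly for $y/x$ in compact subsets of $(0,\infty)$. For $0<u<v$ the sequence $n^{\al-1}\P(X_n<un)$ has a finite positive limit. Moreover, $\P(T_1\ge t)\le Ct^{-\al}$.
\end{lem}

The purpose of this paper is to reach the same precision for the other kinds of deviation: moving too fast, moving against the drift, and moving far in a recurrent environment.

We impose no sign on $\E\log A$. Reflection replaces $A$ by $1/A$, so it suffices to study $\P(X_n=x)$ for $x\ge0$. \emph{We always assume that $x$ and $n$ have the same parity.} Let $\theta$ be the point at which $t\mapsto\E A^{-t}$ attains its minimum over $[0,1]$, and let $\gamma=\E A^{-\theta}$. Motion to the right falls into one of three cases, in each of which we define an exponent $\al$.
\begin{enumerate}
\item \emph{Downhill}: $\E\log A<0$. Here $\theta=0$, and $\al>0$ solves $\E A^\al=1$.
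\item \emph{Centred}: $\E\log A\ge0\ge\E[A^{-1}\log A]$. Here $\E[A^{-\theta}\log A]=0$, and we put $\al=0$.
\item \emph{Uphill}: $\E[A^{-1}\log A]>0$. Here $\theta=1$, and $\al>0$ solves $\E A^{-1-\al}=\E A^{-1}$.
\end{enumerate}
The centred case comprises Sinai's walk and backtracking against a weak drift. Its boundary with the uphill case is the one familiar from subcritical branching processes in random environment \cite{GKV}. The \emph{critical speed} is
$$
v_*=0\quad\text{if }\al\le1,\qquad
v_*=\begin{cases}\dfrac{1-\E A}{1+\E A}&\text{if $\al>1$, downhill},\\[3mm]
\dfrac{\E A^{-1}-\E A^{-2}}{\E A^{-1}+\E A^{-2}}&\text{if $\al>1$, uphill}.\end{cases}
$$

\subsection{The saddle point regime}
For $\la>0$ let
$$
g_x(\la)=\sum_{n\ge0}e^{-\la n}\P(X_n=x),\qquad
\Lambda(\la)=\lim_{x\to\infty}\frac{\log g_x(\la)}x,\qquad
\cC(\la)=\lim_{x\to\infty}e^{-x\Lambda(\la)}g_x(\la),
$$
and put $I(u)=\sup_{\la>0}\{-\la-u\Lambda(\la)\}$.

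\begin{thm}\label{thm:saddle}
Assume \eqref{eq:ass}. Both limits exist and are smooth in $\la$, with $\cC>0$ and $\Lambda''>0$. The function $-1/\Lambda'$ is a bijection of $(0,\infty)$ onto $(v_*,1)$. Let $\delta>0$, $c_n\to\infty$ and
$$
\mathcal R_n=\begin{cases}
[c_n\log^3n,\,(1-\delta)n]&\text{if }\al=0,\\
[c_nn^\al,\,(1-\delta)n]&\text{if }0<\al<1,\\
[(v_*+\delta)n,\,(1-\delta)n]&\text{if }\al\ge1.
\end{cases}
$$
Then, uniformly in $x\in\mathcal R_n$, with $\la$ defined by $-x\Lambda'(\la)=n$,
\begin{equation}\label{eq:saddle}
\P(X_n=x)\sim\frac{2\,\cC(\la)}{\sqrt{2\pi x\Lambda''(\la)}}\;e^{-nI(x/n)}\qquad(n\to\infty).
\end{equation}
\end{thm}

In particular, $I$ agrees on $(v_*,1)$ with the annealed rate function of \cite{CGZ}. At a fixed speed, \eqref{eq:saddle} is an analogue of the theorem of Bahadur and Rao \cite{BR}. The difficulty lies in the uniformity as $x/n\to0$, where $\la$ approaches a singularity of $\Lambda$. For a sub-ballistic walk with $\al<1$ the formula holds as soon as $x$ is much larger than the typical displacement $n^\al$. Arithmetic laws are allowed.

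\subsection{The trapping regime}
Speeds below $v_*$ in the downhill case are the slowdown of Lemma \ref{lem:BD}. In the uphill case let $P^*$ be the iid environment given by
\begin{equation}\label{eq:star}
E^*f(A)=\gamma^{-1}\E\big[A^{-1}f(1/A)\big].
\end{equation}
Then $E^*A^\al=1$, and for $\al>1$ the walk in this environment has speed $v_*$.

\begin{thm}\label{thm:trap}
Assume \eqref{eq:ass}, that $\log A$ is nonarithmetic and that $\E A^{-2}<\E A^{-1}$, that is, we are in the uphill case with $\al>1$. Let $\cC_0^*$ be the constant of Lemma \ref{lem:BD} for $P^*$. Then, uniformly for $x/n$ in compact subsets of $(0,v_*)$,
$$
\P(X_n=x)\sim2\al\,\cC^*_0\,\frac{1+\gamma}{1-\gamma}\;\gamma^x\,x\,\Big(n-\frac x{v_*}\Big)^{-\al-1}.
$$
\end{thm}

Consider, for example, a ballistic walk moving to the right with $\E A^2<\E A$. It backtracks by $x\sim un$ with probability asymptotic to $c(u)(\E A)^xn^{-\al'}$, where $\E A^{1+\al'}=\E A$, as long as $u<(\E A-\E A^2)/(\E A+\E A^2)$. Above this speed the power of $n$ jumps to $-1/2$.

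The local results give the tails. If $x/n\to u\in(0,1)$, then
\begin{equation}\label{eq:tails}
\frac{\P(X_n=x)}{\P(X_n\ge x)}\longrightarrow
\begin{cases}1-e^{2\Lambda(\la)},\quad -\Lambda'(\la)=1/u,&\text{if }u>v_*,\\
1-\gamma^2&\text{if $u<v_*$, in the setting of Theorem \ref{thm:trap}}.\end{cases}
\end{equation}
Together with \cite{BD}, this gives the exact annealed large deviations of every nonarithmetic environment satisfying \eqref{eq:ass}, in both directions, at every speed $u\in(0,1)$ other than $v_*$. We do not treat the transition window around $v_*$.

\subsection{The recurrent regime}
Let $\E\log A=0$ and $\sigma^2=\E\log^2A$. The limit law of $\sigma^2X_n/\log^2n$, identified by Kesten \cite{Kes86} and Golosov \cite{Gol}, has the density
$$
\phi(t)=\frac2\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\,e^{-(2k+1)^2\pi^2|t|/8}.
$$

\begin{lem}[Devulder \cite{Dev}]\label{lem:Dev}
If $\E\log A=0$ and $x=O(\log^2n)$, then
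$$
\P(X_n=x)\sim\frac{2\sigma^2}{\log^2n}\,\phi\Big(\frac{\sigma^2x}{\log^2n}\Big).
$$
\end{lem}

Our last result fills the whole gap between this scale and the linear one.

\begin{thm}\label{thm:sinai}
Assume \eqref{eq:ass}, that $\E\log A=0$ and that $\log A$ is nonarithmetic. There is a real constant $c_0$ such that for every $K$, uniformly in $0\le x\le K\log^3n$,
\begin{equation}\label{eq:gamma}
\P(X_n=x)\sim\frac{2\sigma^2}{\log^2n}\;\phi\Big(\frac{\sigma^2x}{(\log n+c_0)^2}\Big)\Big/\,\Gamma\Big(1+\frac{\pi^2\sigma^2x}{4\log^3n}\Big).
\end{equation}
If $x/\log^3n\to\infty$ and $x/n\to0$, then
\begin{equation}\label{eq:moderate}
\P(X_n=x)\sim\frac{8\sigma}{\pi^2\sqrt{2\pi x\log(n/x)}}\;e^{-nI(x/n)}.
\end{equation}
Moreover, $I(u)\sim\pi^2\sigma^2u/(8\log^2u)$ as $u\downarrow0$.
\end{thm}

For $x$ of order $\log^3n$, the right side of \eqref{eq:saddle} is asymptotic to that of \eqref{eq:gamma} with $\Gamma$ replaced by Stirling's approximation. Hence for Sinai's walk the lower end of $\mathcal R_n$ is optimal.

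\subsection{The structure of the paper}
Section \ref{sec:chain} expresses $g_x$ through a Markov chain on an interval. Section \ref{sec:approach} explains the method and states the main estimate on this chain, Proposition \ref{prop:key}. We deduce Theorem \ref{thm:saddle} from it in Sections \ref{sec:prelim} and \ref{sec:saddle}, and prove the proposition in Section \ref{sec:key}. Sections \ref{sec:sinai} and \ref{sec:trap} contain the proofs of Theorems \ref{thm:sinai} and \ref{thm:trap}.

\section{A Markov chain associated with the Green function}\label{sec:chain}

\subsection{Construction of the chain}
Fix $\la>0$ and put
$$
z=e^{-\la},\qquad\eps=1-z^2,\qquad L=\log(1/\eps),\qquad b=\log(1/\delta_0).
$$
Let $G(i,j)=\sum_nz^n\P^i_\om(X_n=j)$ and
$$
\varphi_i=\E^i_\om z^{T_{i+1}},\qquad\eta_i=1-z\varphi_{i-1},\qquad\zeta_i=1-z\E_\om^{i+1}z^{T_i},\qquad y_i=A_i\eta_i.
$$
The variables $\eta_i,\zeta_i\in[\eps,1]$ depend on the environment strictly to the left and strictly to the right of $i$, respectively. A first step decomposition gives
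\begin{equation}\label{eq:rec}
\varphi_i=\frac z{1+y_i},\qquad\eta_{i+1}=\frac{\eps+y_i}{1+y_i}.
\end{equation}
With $\Pi_m=\prod_{0\le i<m}(1+y_i)$ it also gives
\begin{equation}\label{eq:green}
G(0,x)=z^x\Pi_x^{-1}G(x,x),\qquad G(x,x)=\frac1{(1-\om_x)\eta_x+\om_x\zeta_x}.
\end{equation}
Each of $\eps,\eta_i,\zeta_i$ is a positive, nondecreasing and concave function of $\la$. Therefore
\begin{equation}\label{eq:concave}
0\le\la\,\partial_\la\log f\le1\qquad\text{for }f=\eps,\ \eta_i,\ \zeta_i.
\end{equation}
We will also use a standard consequence of reversibility. By the spectral theorem, applied to the walk and to the walk killed at $i+1$, the sequences
\begin{equation}\label{eq:cm}
\P_\om^i(X_{2j}=i)\qquad\text{and}\qquad\P^i_\om(T_{i+1}=2j+1),\qquad j\ge0,
\end{equation}
are moment sequences of positive measures on $[0,1]$. So they are nonincreasing and convex.

We regard \eqref{eq:rec} as a Markov chain $w_i=\log\eta_i$ on $[-L,0]$, driven by $A_0,A_1,\dots$ and started at an arbitrary point $w$. Its steps are bounded by $b$. With $V_i=\log A_i$,
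\begin{equation}\label{eq:walls}
w_{i+1}=w_i+V_i+\Delta_i^--\Delta_i^+,\qquad\Delta^-_i=\log(1+\eps/y_i),\quad\Delta^+_i=\log(1+y_i).
\end{equation}
Differentiating \eqref{eq:rec}, we get
\begin{equation}\label{eq:contract}
0\le\partial w_m/\partial w\le\Pi_m^{-1}.
\end{equation}
Let $\cT F(w)=E_w[\Pi_1^{-1}F(w_1)]$ and $B(w)=\E[((1-\om_0)e^w+\om_0\zeta_0)^{-1}]$. By \eqref{eq:green},
\begin{equation}\label{eq:gT}
g_x(\la)=z^x\,\E\big[\cT^xB(\log\eta_0)\big].
\end{equation}

\subsection{Two changes of measure}
Call a positive function on $[-L,0]$ \emph{$K$-regular} if its logarithm is $K$-Lipschitz. Let $\mathcal S$ be the convex cone of positive $F$ such that $F(w)$ is nonincreasing and $e^wF(w)$ is nondecreasing. It contains $B$, and the quotient of two of its elements is $1$-regular. By induction, $\Pi_m$ and $\Pi_m\eta_m$ are affine functions of $\eta_0$ with nonnegative coefficients. Hence, for fixed $A_0,\dots,A_{m-1}$, the function $w\mapsto\Pi_m^{-1}F(w_m)$ lies in $\mathcal S$ whenever $F$ does. In particular $\cT\mathcal S\subset\mathcal S$. Schauder's theorem on the compact convex set $\{F\in\mathcal S:F(0)=1\}$ provides $r\in\mathcal S$ and $\rho\in[\delta_0,1]$ with $\cT r=\rho r$.

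Let $\hP_w$ be the law under which $(A_0,\dots,A_{m-1})$ has density $\rho^{-m}\Pi_m^{-1}r(w_m)/r(w)$ with respect to $P$, for every $m$. Under this law $(w_i)$ is a Markov chain with transition operator $\cP f=\cT(rf)/(\rho r)$. \emph{The density is $1$-regular as a function of $w$.} Consequently
\begin{equation}\label{eq:reg}
\text{if $f$ is $K$-regular, then $\cP^mf$ is $(K+1)$-regular for all $m$.}
\end{equation}

Next, let $P^\theta$ be the iid law whose marginal has density $A^{-\theta}/\gamma$ with respect to that of $P$. Put
$$
\Phi_m=\exp\Big(-\sum_{i<m}\big(\theta\Delta_i^-+(1-\theta)\Delta_i^+\big)\Big),\qquad SF(w)=E^\theta_w[\Phi_1F(w_1)],\qquad U=\sum_{m\ge0}S^m.
$$
We call the chain with the substochastic kernel $S$ the \emph{killed chain}. Let $\tilde r(w)=e^{\theta w}r(w)$, a $1$-regular function, and $\tilde\rho=\rho/\gamma$. By \eqref{eq:walls}, $S\tilde r=\tilde\rho\tilde r$, so $\tilde\rho\le1$, and on the first $m$ steps
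\begin{equation}\label{eq:dens}
\frac{d\hP_w}{dP^\theta}=\tilde\rho^{-m}\,\Phi_m\,\frac{\tilde r(w_m)}{\tilde r(w)}.
\end{equation}
Both \eqref{eq:walls} and $\Phi_m$ are invariant under the substitution
\begin{equation}\label{eq:sym}
w\mapsto-L-w,\qquad A\mapsto1/A,\qquad\theta\mapsto1-\theta.
\end{equation}
It turns the killed chain of the uphill case into that of the downhill environment $P^*$ of \eqref{eq:star}.

\section{The approach}\label{sec:approach}

The recursion \eqref{eq:rec} appears in the work of Derrida and Hilhorst \cite{DH} on the random field Ising chain. Its description \eqref{eq:walls}, as a random walk between two soft walls, was used in \cite{GG,CGGH} to study the Lyapunov exponent of the underlying matrix product. We need instead a negative moment of this product, with relative error $o(1)$, uniformly in $\eps$.

A round trip of $(w_i)$ between the walls corresponds to a valley of the environment that holds $X$ for a time of order $1/\la$. Under $\hP$ a round trip takes a time of order
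$$
\xi=\xi(\la)=\begin{cases}(1+L)^3&\text{if }\al=0,\\ \eps^{-\al}&\text{if }\al>0.\end{cases}
$$
We use this in two ways. A copy of the chain that touches both walls has to cross every other copy, so $\xi$ bounds the mixing time. Also, each valley adds an independent geometric summand to the quenched travel time, which provides the smoothness needed for a local limit theorem. The saddle point formula follows when the number $x/\xi$ of valleys is large.

Fix a large $\la_1$. Call $\la$ \emph{admissible} if $\la\le\la_1$ and, in case $\al\ge1$, also $\la\ge1/\la_1$. Then $\eps\asymp\la$ and $\la\xi\le C$. In Sections \ref{sec:approach}--\ref{sec:sinai}, $\la$ is admissible, and the positive constants $c,C$ depend only on $\la_1$ and the law of $A$. Put $\psi(w)=e^w$ if $\theta<1$, and $\psi(w)=\eps e^{-w}$ if $\theta=1$.

\begin{prop}\label{prop:key}
There is a constant $R\ge1$ such that the following holds for all $w\in[-L,0]$.
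\begin{enumerate}
\item[(a)] $\hE_w\sum_{i<m}\psi(w_i)\le C(1+m/\xi)$ for all $m$.
\item[(b)] Let $R\le h\le R+L$. With $\hP_w$-probability at least $c$, the chain visits both $[-h,0]$ and $[-L,-L+h]$ by time $C\xi/h$.
\end{enumerate}
\end{prop}

\section{Preliminaries}\label{sec:prelim}

In this section and the next we assume Proposition \ref{prop:key}. Let $m\asymp\xi$ be the time bound in part (b) for $h=R$, rounded up to an integer.

\begin{lem}\label{lem:mix}
For every $4$-regular $f$ the functions $\cP^jf$ converge to a constant $\mu(f)$. For $j\ge m$,
$$
\big|\log\cP^jf-\log\mu(f)\big|\le Ce^{-cj/\xi}.
$$
\end{lem}

\begin{proof}
Run independent chains $(w_i)$ and $(w'_i)$ with laws $\hP_w$ and $\hP_{w'}$. Let $\nu$ be the first time at which $|w_i-w_i'|\le R+2b$. If the first chain visits both $[-R,0]$ and $[-L,-L+R]$ by time $m$, then $\nu\le m$, whatever the second chain does. By \eqref{eq:reg} and the strong Markov property,
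\begin{align*}
\cP^mf(w)&\ge E[\cP^{m-\nu}f(w_\nu);\nu\le m]\ge cE[\cP^{m-\nu}f(w'_\nu);\nu\le m]\\
&=cE[f(w_m');\nu\le m]\ge c'\cP^mf(w').
\end{align*}
Thus $f_1=\cP^mf$ is $5$-regular, and $\sup f_1\le C_1\inf f_1$ for a constant $C_1$.

The rest is the usual Doeblin--Fortet iteration. A visit to $[-R,0]$ contributes a factor of at least $1+c$ to $\Pi$. So there is $m'\asymp\xi$ with $\sup_w\hE_w\Pi_{m'}^{-1}\le1/(5C_1)$. By \eqref{eq:contract} and the regularity of the density, $f_2=\cP^{m'}f_1$ satisfies
$$
|f_2'|\le f_2+5\sup f_1\cdot\hE_w\Pi_{m'}^{-1}\le2f_2\qquad\text{a.e.}
$$
Hence $f_2-\frac12\inf f_2$ is again $4$-regular, and its supremum is at most $(1-\frac1{2C_1})\sup f_1$. Iterating, we find that the oscillation of $\cP^{k(m+m')}f$ is at most $(1-\frac1{2C_1})^k\sup f_1$. The intervals $[\inf\cP^jf,\sup\cP^jf]$ decrease with $j$, and the lemma follows.
\end{proof}

Apply this to $f=B/r$ in \eqref{eq:gT}. The limits defining $\Lambda$ and $\cC$ exist, with $\Lambda=-\la+\log\rho$ and $\cC=\mu(B/r)\,\E r(\log\eta_0)>0$. Moreover,
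\begin{equation}\label{eq:gap}
|\log g_x(\la)-x\Lambda(\la)-\log\cC(\la)|\le Ce^{-cx/\xi},\qquad x\ge m.
\end{equation}

Define a probability measure $\Q=\Q_{\la,x}$ on pairs $(\om,N)$ by
\begin{equation}\label{eq:Q}
\Q(d\om,N=n)=g_x(\la)^{-1}e^{-\la n}\,\P_\om(X_n=x)\,P(d\om).
\end{equation}
By \eqref{eq:green}, the $\Q$-law of $(w_0,\dots,w_x)$ is a mixture of the laws $\hP_w$, reweighted by a density proportional to $(B/r)(w_x)$.

\begin{lem}\label{lem:mean}
If $x\ge2m$, then $\la E_\Q N\le Cx/\xi$.
\end{lem}

\begin{proof}
We have $E_\Q[N\mid\om]=-\partial_\la\log G(0,x)$. From \eqref{eq:green} and \eqref{eq:concave},
$$
\la E_\Q[N\mid\om]\le\la x+2+C\sum_{i<x}\psi(w_i).
$$
For $\theta=1$ we use here the identity $\Pi_x=(\eta_0/\eta_x)\prod_{i<x}A_i(1+\eps/y_i)$. Let $f$ be the multiple of $B/r$ with $\mu(f)=1$. By Lemma \ref{lem:mix} it suffices to show that
$$
\sum_{i<x}\cP^i\big(\psi\,\cP^{x-i}f\big)\le Cx/\xi.
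$$
For $i\le x-m$ we have $\cP^{x-i}f\le C$, and Proposition \ref{prop:key}(a) applies. In the other terms $i\ge m$, and $\psi\cP^{x-i}f$ is $3$-regular. Their sum is therefore at most $C\mu(\psi)\sup F$, where $F=\sum_{j\le m}\cP^jf$. Proposition \ref{prop:key}(a) gives $\mu(\psi)\le C/\xi$. The function $F$ is $2$-regular, and between times $m$ and $2m$ the chain comes within distance $R+b$ of its maximum point with probability at least $c$. Hence $c\sup F\le\sum_{j=m}^{3m}\cP^jf\le Cm$.
\end{proof}

\begin{lem}\label{lem:der}
The functions $\Lambda$ and $\cC$ are smooth. For every $p\ge1$,
$$
\la^p|\Lambda^{(p)}(\la)|\le C_p/\xi,\qquad\la^p|(\log\cC)^{(p)}(\la)|\le C_p.
$$
\end{lem}

\begin{proof}
Take an integer $k\asymp\xi$ so large that \eqref{eq:gap} and Lemma \ref{lem:mean} apply for all $x\ge k$ and all parameters in $[\la/4,2\la]$. Let $l_j(u)=\log g_{jk}(u\la)$ for $u\in[\frac12,2]$ and $j\ge1$. By Lemma \ref{lem:mean}, $g_{jk}(u\la/2)\le e^{Cj}g_{jk}(u\la)$. This bounds an exponential moment of $\la N$ under $\Q_{u\la,jk}$, so the $p$th moment is at most $C_pj^p$. The derivatives of $l_j$ are cumulants, up to sign, and so $\|l_j^{(p)}\|_\infty\le C_pj^p$.

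By \eqref{eq:gap}, $D_j=l_{j+2}-2l_{j+1}+l_j$ satisfies $\|D_j\|_\infty\le Ce^{-cj}$. The interpolation inequality
$$
\|D^{(p)}\|_\infty\le C_p\big(\|D\|_\infty+\|D\|_\infty^{1/2}\|D^{(2p)}\|_\infty^{1/2}\big)
$$
shows that all derivatives of $D_j$ decay exponentially in $j$. It remains to differentiate the identities
\[
k\Lambda(u\la)=l_2-l_1+\sum_{j\ge1}D_j,\qquad\log\cC(u\la)=l_1-k\Lambda(u\la)-\sum_{j\ge1}jD_j.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:saddle}}\label{sec:saddle}

Call a finite interval of integers \emph{$h$-deep} if it contains points $i\le j<l$ with $\eta_i,\eta_l\ge e^{-h}$ and $\eta_j\le\eps e^h$.

\begin{lem}\label{lem:valley}
The largest eigenvalue $\beta$ of the transition matrix of $X$ restricted to an $h$-deep interval satisfies $\beta\ge\delta_0$ and $1-\beta^2\le Ce^{3h}\eps$.
\end{lem}

\begin{proof}
The first bound holds for any interval with two points. For the second we may assume $e^{-h}\ge2\eps$. Then
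$$
\tfrac12e^{-h}\le\eta_l-\eps\le1-\varphi_{l-1}\le\P^{l-1}_\om(T_{i-1}<T_l)+\la\,\E_\om^{l-1}[T_l;T_l<T_{i-1}].
$$
The sequence $\P^{l-1}_\om(T_l=2k+1<T_{i-1})$ is a mixture of geometric sequences with ratios at most $\beta^2$. So the last expectation is at most $2/(1-\beta^2)$. The expected number of visits to $j$ before leaving $[i,l)$ is at most $1/(1-\beta^2)$. Decomposing at the last such visit, we get
$$
\P^{l-1}_\om(T_{i-1}<T_l)\le\frac{\P_\om^{j-1}(T_{i-1}<T_j)}{1-\beta^2}.
$$
The numerator is at most $1-z\E_\om^{j-1}[z^{T_j};T_j<T_{i-1}]$. This is the value at $j$ of the recursion \eqref{eq:rec} started from $1$ at $i$. By \eqref{eq:contract}, it is at most $\eta_j/\eta_i\le e^{2h}\eps$.
\end{proof}

\begin{lem}\label{lem:cf}
If $x/\xi$ is large enough, then $|E_\Q e^{\mathrm itN}|\le C(1+t^2/\la^2)^{-cx/\xi}$ for $|t|\le\pi/2$.
\end{lem}

\begin{proof}
We use the classical factorization of passage times of birth and death chains \cite{KM}. Cut the path at $T_x$ and at the last visit to $0$ before $T_x$. By Cramer's rule, the middle piece contributes to $G(0,x)$ the factor
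$$
z^x\om_0\cdots\om_{x-1}\prod_j(1-z^2\beta_j^2)^{-1},
$$
where the $\beta_j$ are the positive eigenvalues of the transition matrix restricted to $(0,x)$. The other two factors are power series in $z$ with nonnegative coefficients. With $a_j=(1-\eps)\beta_j^2$, this gives
\begin{equation}\label{eq:cf}
\big|E_\Q[e^{\mathrm itN}\mid\om]\big|\le\prod_j\Big(1+\frac{4a_j\sin^2t}{(1-a_j)^2}\Big)^{-1/2}.
\end{equation}
Take $h=R+\frac13\log^+(|t|/2\eps)$. Place in $(0,x/2)$ at least $chx/\xi$ intervals of length $3\lceil C\xi/h\rceil+3$, separated by single sites. By the min-max principle and Lemma \ref{lem:valley}, each $h$-deep interval among them accounts for its own factor in \eqref{eq:cf}, and this factor is at most $1-c\min(1,t^2/\la^2)$.

Apply Proposition \ref{prop:key}(b) to each third of an interval. Under $\hP_w$, every interval is $h$-deep with conditional probability at least $c$ given the past. By Lemma \ref{lem:mix}, the $\Q$-law of $(w_i)_{i\le x/2}$ has a bounded density with respect to a mixture of the laws $\hP_w$. Hence
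$$
|E_\Q e^{\mathrm itN}|\le C\exp\big(-c\,h\min(1,t^2/\la^2)\,x/\xi\big).
$$
This implies the claim, because $h\min(1,t^2/\la^2)\ge c\log(1+t^2/\la^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:saddle}]
{\sc Step 1. A local limit theorem.}
Consider any sequence of pairs $(\la,x)$ with $\la$ admissible and $M=x/\xi\to\infty$. Put
$$
s^2=\xi\la^2\Lambda''(\la),\qquad N^*=\la\big(N+x\Lambda'(\la)\big)/\sqrt M.
$$
By \eqref{eq:gap} and Lemma \ref{lem:der}, $s$ is bounded and $\log E_\Q e^{uN^*}=s^2u^2/2+o(1)$ for every real $u$. Therefore $E_\Q e^{\mathrm iuN^*}=e^{-s^2u^2/2}+o(1)$. By Lemma \ref{lem:cf}, this characteristic function is bounded in modulus by $C(1+cu^2)^{-1}$ for $|u|\le\pi\sqrt M/2\la$. So $s$ stays away from $0$. The sequence was arbitrary, and we conclude that
\begin{equation}\label{eq:var}
\la^2\Lambda''(\la)\asymp1/\xi.
\end{equation}
If $n=-x\Lambda'(\la)$, dominated convergence now gives
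$$
\Q(N=n)=\frac1\pi\int_{-\pi/2}^{\pi/2}E_\Q e^{\mathrm it(N-n)}\,dt\sim\frac2{\sqrt{2\pi x\Lambda''(\la)}}.
$$
Since $\P(X_n=x)=e^{\la n}g_x(\la)\Q(N=n)$, formula \eqref{eq:saddle} holds along the sequence.

\step{Step 2. The range of $\Lambda'$.}
The function $\Lambda+\la=\log\rho$ is convex and bounded, so $-\Lambda'(\infty)=1$. If $\al<1$, then \eqref{eq:var}, integrated over $[\la,2\la]$, and Lemma \ref{lem:der} give
\begin{equation}\label{eq:first}
-\Lambda'(\la)\asymp1/(\la\xi).
\end{equation}
This tends to infinity as $\la\to0$.

Let $\al\ge1$ in the downhill case. As $1\le G(x,x)\le1/\eps$, we have $\Lambda=\lim x^{-1}\log\E z^{T_x}$. By Jensen's inequality, $0\ge\Lambda\ge\E\log\varphi_0\ge-\la\E T_1$. In particular $\Lambda(0+)=0$. On the other hand, $T_{jk}$ dominates a sum of $j$ independent copies of the time $T_k^{\rm refl}$ in which the walk reflected at $0$ reaches $k$. Hence $-\Lambda'(0+)\ge\E T_k^{\rm refl}/k$, and the right side tends to $\E T_1$ by monotone convergence. So $-\Lambda'(0+)=\E T_1=1/v_*$, by \cite{Sol}. In the uphill case \eqref{eq:sym} shows that $\Lambda-\log\gamma$ is the function $\Lambda$ of $P^*$, and the same conclusion follows.

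\step{Step 3. The range of $x$.}
For $x\in\mathcal R_n$ the saddle point $\la$ is admissible, for a suitable $\la_1$. We need to check that $x/\xi\to\infty$. This is clear if $\al\ge1$. If $\al<1$, then $x/\xi\asymp\la n$ by \eqref{eq:first}. If $\la n$ were bounded along a subsequence, we would have $x\asymp n\la\xi(\la)=O(\xi(1/n))$. The definition of $\mathcal R_n$ excludes this.
\end{proof}

The first line of \eqref{eq:tails} follows as well. Since $I'(x/n)=-\Lambda(\la)>0$, the theorem gives $\P(X_n=x+y)\sim e^{y\Lambda(\la)}\P(X_n=x)$ for even $0\le y\le\log^2n$. For larger $y$ we use the bound $\P(X_n=x+y)\le e^{\la n}g_{x+y}(\la)$.

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

Part (b) is trivial for $h\ge L$. If $L$ is bounded, both parts are trivial once $R\ge L$. So we assume that $\al<1$, that $L$ is large and that $h\le L$. We work with \eqref{eq:dens}. By the symmetry \eqref{eq:sym}, we may assume $\theta<1$.

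\subsection{The centred case}
Here $V=\log A$ is centred and nondegenerate under $P^\theta$. For a large constant $K$ put
$$
d(w)=K-w\quad\text{if }\theta=0,\qquad d(w)=\min(K-w,\,K+L+w)\quad\text{if }0<\theta<1.
$$

\step{Step 1. The Green function.}
Let $u=w+V_0$. If $K$ is large enough, \eqref{eq:walls} gives
$$
K-w_1\le K-u+\Delta_0^+\le(K-u)e^{(1-\theta)\Delta_0^+}.
$$
So $\Phi_1(K-w_1)\le K-u$. If $\theta>0$, the same holds for the second affine function in $d$. Using the one that equals $d$ at $w$, we obtain for $a\ge0$
$$
S(d\wedge a)(w)\le E^\theta\big[(d(w)\pm V)\wedge a\big]\le d(w)\wedge a-c\one_{\{|d(w)-a|\le c\}}.
$$
Sum this along the chain and cover a unit interval by intervals of length $2c$. For $a\ge1$ we get
\begin{equation}\label{eq:U}
U\one_{\{a\le d\le a+1\}}\le C(d\wedge a),\qquad U1\le CLd,\qquad S^m1\le CLd/m.
\end{equation}

\step{Step 2. Hitting probabilities.}
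We claim that for some constant $R_0$ and all $w,w'\in[-L,0]$,
\begin{equation}\label{eq:hit}
\begin{gathered}
\text{the killed chain from $w$ comes within distance $R_0$ of $w'$}\\
\text{by time $CL^2$ with probability at least $c\,d(w)/L$.}
\end{gathered}
\end{equation}
By the last bound in \eqref{eq:U}, we may ignore the time constraint. The steps are bounded, so it suffices to treat $w'=-L$ and $w'=0$. Let
$$
F(w)=-w-R_0-e^b-1+H(w),\qquad H(w)=e^{(w+R_0)/2}+Le^{(R_0-L-w)/2}.
$$
Then $E^\theta F(w+V)\ge F(w)+cH(w)$. On $[-L+R_0,-R_0]$ we have
$$
|SF(w)-E^\theta F(w+V)|\le C(e^w+e^{-L-w})\big(1+|w+R_0|+H(w)\big)\le Ce^{-R_0}H(w),
$$
with $C$ independent of $R_0$. So $SF\ge F$ on this interval if $R_0$ is large. At the exit from the interval, $F\le0$ on the right and $F\le CL$ on the left.

By optional stopping, the killed chain reaches $[-L,-L+R_0]$ with probability at least $c(1+|w|)/L$, provided $w\le-2(R_0+e^b+1)$. This proviso can be dropped. Indeed, a bounded run of values $A_i\le1-c$ takes the chain below any fixed level, and the chain survives such a run with probability bounded below.

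In the same way, $[-R_0,0]$ is reached with probability at least $c(1+L+w)/L$. This proves \eqref{eq:hit} for $\theta>0$. If $\theta=0$, the chain is killed almost surely by \eqref{eq:U}. The probability of being killed at a point below $-R_0$ is at most $CU(e^w\one_{\{w<-R_0\}})$, which is less than $1/2$ for large $R_0$. So $[-R_0,0]$ is reached with probability at least $1/2$.

\step{Step 3. The eigenfunction.}
Normalize $\max\tilde r=1$. Since $S\tilde r\le\tilde r$, applying \eqref{eq:hit} to the maximum point gives $\tilde r\ge cd/L$. In $[-3L/4,-L/4]$ we have $\Delta_i^\pm=O(\eps^{1/4})$. By Kolmogorov's inequality, the killed chain from $-L/2$ stays in this interval for $cL^2$ steps with probability at least $1/2$. Thus $U\tilde r(-L/2)\ge cL^2$. The identity $\tilde r=(1-\tilde\rho)U\tilde r$ and \eqref{eq:U} now yield
\begin{equation}\label{eq:r}
1-\tilde\rho\le CL^{-2},\qquad\tilde r\asymp d/L.
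\end{equation}

\step{Step 4. Conclusion.}
By \eqref{eq:dens}, \eqref{eq:hit} and \eqref{eq:r}, under $\hP_w$ the chain comes within distance $R_0$ of $w'$ by time $CL^2$ with probability at least $cd(w')/L$. Make $\lceil L/h\rceil$ attempts for $w'=-h/2$ and as many for $w'=-L+h/2$. This proves (b) with $R=2R_0$.

For (a), take $k=\lceil L^2\rceil$. By \eqref{eq:dens}, \eqref{eq:U} and \eqref{eq:r},
$$
\hE_w\sum_{i<k}e^{w_i}\le\frac{C\,U(\psi d)(w)}{d(w)}\le\frac C{d(w)},\qquad
\hE_w\frac1{d(w_k)}\le\frac{CS^k1(w)}{d(w)}\le\frac CL.
$$
So the first block of $k$ steps contributes at most $C$, and each later block at most $C/L$.

\subsection{The case $0<\al<1$}
Now $\theta=0$, $\E\log A<0$, and $\tilde r$ is nonincreasing. From $\eta_{i+1}\le\eps+A_i\eta_i$ we get $\eta_i\le A_0\cdots A_{i-1}+\eps Y_i$, where $Y_i$ is stochastically dominated by $Y=1+A_0+A_0A_1+\cdots$. By the theorems of Kesten \cite{Kes73} and, in the arithmetic case, Grincevi\v cius \cite{Gri}, $P(Y>t)\le Ct^{-\al}$. As $\eta_i\le1$, it follows that $E_w\eta_i\le(\E A^{\al/2})^i+C\eps^\al$. Hence
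\begin{equation}\label{eq:sumeta}
E_w\sum_{i<m}\eta_i\le C(1+m/\xi).
\end{equation}
Since $\Phi_m\ge\exp(-e^b\sum_{i<m}\eta_i)$, Jensen's inequality gives $\tilde\rho\ge e^{-C/\xi}$.

Put $k=\lceil\xi\rceil$ and $k_1=\lceil CL\rceil$. For suitable constants $c_1<1$ and $C_1$, each of the events $\{\Phi_k\ge c_1\}$ and $\{w_{k_1}\le-L+C_1\}$ has probability at least $9/10$. Therefore $\tilde r\ge S^{k_1}\tilde r\ge c\max\tilde r$. On the first $k$ steps, the density \eqref{eq:dens} thus lies between $c\Phi_k$ and $C$. Part (a) follows from \eqref{eq:sumeta} and the Markov property.

For (b), let $H=L-h-\log c_1$. The excursions of the random walk $\sum V_i$ above its running minimum have finite mean length. By optional stopping for the martingale $\exp(\al\sum V_i)$, each of them reaches height $H$ with probability at least $ce^{-\al H}$. Put $k_2=\lceil Ce^{\al H}\rceil$. With probability at least $9/10$ there are $k_1\le j<l\le k_1+k_2$ with $A_j\cdots A_{l-1}\ge e^H$. If $R\ge C_1$ is large enough, then $k_1+k_2\le\min(k,C\xi/h)$. On the intersection of the three events, $w_{k_1}\le-L+h$ and $\eta_l\ge\eps e^H\Phi_l\ge e^{-h}$. This intersection has $\hP_w$-probability at least $c$. \qed

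\section{Proof of Theorem \ref{thm:sinai}}\label{sec:sinai}

In this section $\theta=0$, $S=\cT$, $\Phi_m=\Pi_m^{-1}$ and $d(w)=K-w$. We normalize $\max r=1$, so that \eqref{eq:r} holds for $r$ and $\rho$. Limits are taken as $\la\to0$, and we put $a=\pi^2\sigma^2/8$.

\subsection{The eigenvalue}
For $x$ of order $L^3$ we need $\log\rho$ with error $o(L^{-3})$. The two walls are treated separately, as was done for the Lyapunov exponent in \cite{GG,CGGH}.

\begin{lem}\label{lem:eigen}
There is a real constant $c_*$ such that $\log\rho=-a(L+c_*)^{-2}+o(L^{-3})$.
\end{lem}

\begin{proof}
By the Schauder--Tychonoff theorem, $S$ has a left eigenmeasure $\ell$ of mass one. Pairing it with $r$ shows that $\ell S=\rho\ell$. Then $\ell=(1-\rho)\ell U$, so by \eqref{eq:U} and \eqref{eq:r},
\begin{equation}\label{eq:ell}
\ell([w,w+1])\le Cd(w)/L^2.
\end{equation}

\step{Step 1. A test function.}
Apply the implicit function theorem to $\E[e^{\beta V}\sin(kV)/k]=0$. For small $k$ there is a real $\beta=\beta_2k^2+O(k^4)$ such that $\rho_k=\E e^{(\beta+\mathrm ik)V}$ is real, and $\log\rho_k=-\sigma^2k^2/2+O(k^4)$. For real constants $c_1,c_2$ to be chosen, let
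$$
k=\frac\pi{2(L+c_1+c_2)},\qquad F(w)=e^{\beta w}\sin\big(k(c_1-w)\big)=e^{\beta w}\cos\big(k(w+L+c_2)\big).
$$
Then $\E F(w+V)=\rho_kF(w)$. Moreover $(\rho-\rho_k)\ell(F)=\ell(SF-\rho_kF)$, and $\ell(F)\ge c$ by \eqref{eq:ell}. Write $t=w+L$. By \eqref{eq:walls} and Taylor's formula,
$$
(SF-\rho_kF)(w)=\begin{cases}
k\psi_1(w)+O\big(k^3d(w)^3e^w+\sqrt\eps\big),&w\ge-L/2,\\
k^2\psi_2(t)+O\big(k^3(1+t)^3e^{-t}+\sqrt\eps\big),&w<-L/2,
\end{cases}
$$
where, with $y=Ae^w$,
$$
\psi_1(w)=\E\,\frac{\log(1+y)-y(c_1-\log y)}{1+y},\qquad
\psi_2(t)=\E\int_{t+V}^{\log(1+Ae^t)}(\beta_2-c_2-s)\,ds.
$$
By \eqref{eq:ell}, the error terms integrate to $o(L^{-3})$. Also $|\psi_1|+|\psi_1'|\le Ce^{w/2}$ and $|\psi_2|\le Ce^{-t/2}$. It remains to choose the constants so that
\begin{equation}\label{eq:choice}
L^2\ell(\psi_1)\to0,\qquad L\int\psi_2(w+L)\,\ell(dw)\to0.
\end{equation}
The lemma then holds with $c_*=c_1+c_2$.

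\step{Step 2. The left wall.}
In the variable $t$, the measures $L\ell$ give bounded mass to unit intervals. Their vague limit points are invariant for the chain $e^t\mapsto Ae^t+1$. For bounded, centred and nondegenerate $\log A$, this affine recursion has only one invariant Radon measure up to a constant factor \cite{BBE,Bro}. The coefficient of $c_2$ in $\psi_2$ is strictly negative. So we can choose $c_2$ such that $\psi_2$ has integral zero against all the limit points. This gives the second half of \eqref{eq:choice}.

\step{Step 3. The right wall.}
Let $\chi_\eps=U\psi_1$, so that $\ell(\psi_1)=(1-\rho)\ell(\chi_\eps)$. The functions $\chi_\eps$ are uniformly bounded and uniformly Lipschitz. This follows from \eqref{eq:U}, \eqref{eq:contract} and the $1$-regularity of $\Phi_m$. Every locally uniform limit point $\chi$ is a bounded solution of $\chi=\psi_1+S_0\chi$ on $(-\infty,0]$, where $S_0$ is the kernel with $\eps=0$. For that kernel, \eqref{eq:walls} gives $\Phi_m\le\exp(-w-\sum_{i<m}V_i)$, so the decreasing sequence $\Phi_m$ tends to $0$ a.s. Hence the bounded solution is unique, and $\chi_\eps\to\chi$ locally uniformly.

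We have $|\chi(w)-\E\chi(w+V)|\le Ce^{w/2}$ for $w\le-b$. Let $h$ be large. Start a random walk with steps $V_i$ at $w<-h$, and stop it when it enters $[-h,\infty)$. Its expected number of visits to $[-h-j-1,-h-j]$ is at most $C(1+j)$. So $\chi(w)$ differs by $O(e^{-h/2})$ from the mean of $\chi$ at the entrance point. Since $V$ is nonarithmetic, the renewal theorem shows that the law of the entrance point converges as $w\to-\infty$. Letting $h\to\infty$, we see that $\chi(-\infty)$ exists.

The coefficient of $c_1$ in $\psi_1$ is $S1-1$, so its coefficient in $\chi$ is $-1$. Choose $c_1$ such that $\chi(-\infty)=0$. For $w<-h$ the strong Markov property gives
$$
|\chi_\eps(w)|\le\sup_{[-h,-h+b]}|\chi_\eps|+U\big(|\psi_1|\one_{[-L,-h)}\big)(w).
$$
This is uniformly small if $h$ is large and then $\eps$ is small. Since $\ell([-h,0])\to0$, we get $\ell(\chi_\eps)\to0$. This is the first half of \eqref{eq:choice}.
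\end{proof}

\subsection{The prefactor}

\begin{lem}\label{lem:BM}
Uniformly in $0\le t\le L$,
\begin{equation}\label{eq:unif}
P(-\log\eta_0\le t)=\frac{t+O(\log L)}L,
\end{equation}
and the same holds for $\zeta_0$. If $f$ is continuous on $[0,1]$ and $x/L^2\to\infty$, then
$$
\rho^{-x}\,\E\big[\Phi_xf(-L^{-1}\log\eta_x)\big]\to\frac4\pi\int_0^1f(u)\sin\frac{\pi u}2\,du.
$$
\end{lem}

\begin{proof}
Let $j=3\log L$. The increasing map $u\mapsto\log\frac{\eps+e^u}{1+e^u}$ lies, up to an error $e^{-j}$, between the projections onto $[-L,-j]$ and onto $[-L+j,0]$. So for $L^3$ steps the chain $(w_i)$ lies, up to an error $1$, between two random walks with steps $V_i$ that are projected onto these intervals after every step. Reversing the order of the steps expresses the distribution function of a projected walk as a gambler's ruin probability, with an error $O(e^{-cL})$ after $L^3$ steps. This proves \eqref{eq:unif}. For $\zeta_0$, replace $A$ by $1/A$.

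By the same comparison and Donsker's theorem, $-w_{\lfloor tL^2/\sigma^2\rfloor}/L$ converges to Brownian motion reflected at $0$ and $1$, whenever the starting points converge. Killing is negligible until the chain enters $[-\delta L,0]$. From there it survives $\sqrt\delta L^2$ further steps with probability $O(\sqrt\delta)$, by \eqref{eq:U}. Hence at each time $t>0$ the killed chain converges to Brownian motion reflected at $1$ and killed at $0$. The semigroup of the latter has continuous densities and a spectral gap. Its top eigenvalue is $e^{-\pi^2t/8}$, with eigenfunction $e(u)=\sin(\pi u/2)$.

View all functions in the variable $u=-w/L$. The functions $r$ are monotone, and $r=\rho^{-m}S^mr$. By Helly's theorem and Lemma \ref{lem:eigen}, it follows that $r\to e$ uniformly. Let $c_f=2\int_0^1fe$ and $\delta>0$. For a large fixed $t$, $m=\lfloor tL^2/\sigma^2\rfloor$ and small $\la$, we get $|\rho^{-m}S^mf-c_fr|\le\delta$. By \eqref{eq:U} and \eqref{eq:r}, $\rho^{-k}S^k1\le Cr$ for $k=\lceil L^2\rceil$, and hence for all larger $k$. Therefore $|\rho^{-x}S^xf-c_fr|\le C\delta r$ for all $x\ge m+\lceil L^2\rceil$. Finally, $\E r(\log\eta_0)\to\int_0^1e=2/\pi$ by \eqref{eq:unif}.
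\end{proof}

In the next lemma the journey to $x$ and the stay at $x$ are discounted at different rates. Primes mark quantities computed with $\la'$ in place of $\la$.

\begin{lem}\label{lem:two}
Suppose that $L^{-8}\le\la'/\la\le L^8$, $x/L^2\to\infty$ and $x=O(L^3)$. Then
$$
h_x:=\E\big[\E_\om[z^{T_x}]\,(1-z')G'(x,x)\big]\sim\frac{2\sigma^2}{\pi L^2}\,\rho^x.
$$
\end{lem}

\begin{proof}
Write $\Psi_i=\E_\om z^{T_i}=z^i\Phi_i$ and $q_i=(1-z')\sum_{j\ge i}G'(i,j)\in[0,1]$. Then $(1-z')G'(i,i)=q_i-\varphi'_iq_{i+1}$, and so
\begin{equation}\label{eq:tele}
\sum_{i\ge x}h_i=\E[\Psi_xq_x]+\sum_{i\ge x}\E\big[\Psi_i(\varphi_i-\varphi_i')q_{i+1}\big].
\end{equation}
A decomposition at the last visit to $i$ gives
$$
q_i=\frac{\om_i\zeta_i'+(1-\om_i)(1-z')}{\om_i\zeta'_i+(1-\om_i)\eta_i'},\qquad\text{whence}\qquad q_i\le C\frac{\zeta_i'}{\eta_i'},\quad1-q_i\le C\frac{\eta_i'}{\zeta_i'}.
$$
By \eqref{eq:concave}, $L^{-8}\le\eta'_i/\eta_i\le L^8$. Apply \eqref{eq:unif} to $\zeta'_x$. The conditional mean of $q_x$ given $(\om_j)_{j<x}$ is then $-L^{-1}\log\eta_x+o(1)$, uniformly. Since $z^x\to1$, Lemma \ref{lem:BM} yields $\E[\Psi_xq_x]\sim16\pi^{-3}\rho^x$ and $\E\Psi_x=O(\rho^x)$.

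By \eqref{eq:rec}, $|\varphi_i-\varphi'_i|\le C\min(1,L^8\eta_i)$. On $\{\eta_i\ge L^{-20}\}$, the conditional mean of $q_{i+1}$ given $(\om_j)_{j\le i}$ is at most $P(\zeta_0'\ge L^{-30})+CL^{-2}\le CL^{-1}\log L$. By \eqref{eq:U}, the last sum in \eqref{eq:tele} is bounded in modulus by
$$
C\,\E\Psi_x\Big(\frac{\log L}L\sup U\one_{[-20\log L,0]}+L^{-12}\sup U1\Big)=o(\rho^x).
$$
Thus $\sum_{i\ge x}h_i\sim16\pi^{-3}\rho^x$.

The sequence $h_i$ is nonincreasing, because by stationarity $h_{i+1}$ is obtained from $h_i$ by inserting the factor $\varphi_{-1}\le1$. Compare $h_x$ with its averages over the $\lfloor\delta L^2\rfloor$ preceding and following indices, and let $\delta\to0$. By Lemma \ref{lem:eigen}, we get $h_x\sim16\pi^{-3}aL^{-2}\rho^x$, as claimed.
\end{proof}

\subsection{Inversion}

\begin{proof}[Proof of \eqref{eq:gamma}]
By Lemma \ref{lem:Dev} and a subsequence argument, we may assume that $x/\log^2n\to\infty$ and $2ax/\log^3n\to\beta\in[0,\infty)$. Since $\phi(t)\sim\frac2\pi e^{-\pi^2t/8}$, we have to show that
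$$
\P(X_n=x)\sim\frac{Z_n}{\Gamma(1+\beta)},\qquad Z_n=\frac{4\sigma^2}{\pi\log^2n}\exp\Big(-\frac{ax}{(\log n+c_0)^2}\Big).
$$
We take $c_0=c_*-\log2$. Let $W_-$ and $W_+$ be the values of $\eps'G'(x,x)$ for $\la'=1/(n\log^3n)$ and $\la'=n^{-1}\log^7n$, respectively. For fixed $u>0$, Lemmas \ref{lem:eigen} and \ref{lem:two} with $\la=u/n$ give
$$
Z_n^{-1}\,\E\big[W_\pm\,\E_\om e^{-uT_x/n}\big]\to u^{-\beta}.
$$
By the continuity theorem for Laplace transforms,
\begin{equation}\label{eq:taub}
\E\big[W_\pm\,\P_\om(T_x\le n)\big]\sim Z_n/\Gamma(1+\beta).
\end{equation}
Also $\P(T_x\le n)\le e\,\E e^{-T_x/n}=O(Z_n\log^2n)$, by Lemma \ref{lem:BM}.

Put $p(j)=\P_\om^x(X_j=x)$ for even $j$. Then $\P_\om(X_n=x)=\E_\om[p(n-T_x);T_x\le n]$. The quantity $\eps'G'(x,x)$ is an average of the nonincreasing sequence $p$ with geometric weights. With $k=n/\log^6n$, this gives
$$
p(j)\ge W_--C/\log^3n\quad(j\le n),\qquad p(j)\le W_++1/n\quad(j\ge k).
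$$
The two error terms contribute $o(Z_n)$. In view of \eqref{eq:taub}, it remains to show that $\P(n-k\le T_x\le n)=o(Z_n)$.

Under $\P_\om$, $T_x$ is a sum of $x$ independent crossing times $\tau_i$. By \eqref{eq:cm}, $(j+1)\P_\om(\tau_i=j)\le2\P_\om(\tau_i\le j)$. Conditioning on all crossing times but one, we get
$$
(t+x)\P_\om(T_x=t)=\sum_{i<x}\E_\om[\tau_i+1;T_x=t]\le2x\,\P_\om(T_x\le t).
$$
Hence $\P(n-k\le T_x\le n)\le C(xk/n)\P(T_x\le n)=O(Z_n/\log n)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:moderate}]
Use Lemma \ref{lem:two} with $\la'=\la$ and $x=\lfloor KL^3\rfloor$, compare it with \eqref{eq:gap}, and let $K\to\infty$. This gives $\la\cC(\la)\sim2\sigma^2/(\pi L^2)$. By Lemma \ref{lem:eigen}, $L^3(\Lambda(u\la)-\Lambda(\la))\to-2a\log u$. By Lemma \ref{lem:der}, the derivatives in $u$ converge as well. Thus
$$
-\la\Lambda'(\la)\sim\la^2\Lambda''(\la)\sim2a/L^3.
$$
At the saddle point we therefore have $\la n\sim2ax/L^3$ and $L\sim\log(n/x)$. Substitution in \eqref{eq:saddle} gives \eqref{eq:moderate}. The same relations give $I(u)=-\la-u\Lambda(\la)\sim au/\log^2u$.

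If instead $2ax/\log^3n\to\beta\in(0,\infty)$, they show that the right side of \eqref{eq:saddle} is asymptotic to $Z_n(e/\beta)^\beta/\sqrt{2\pi\beta}$. This is the remark made after the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:trap}}\label{sec:trap}

We reverse the path, which turns backtracking into slowdown. We then strengthen the tail estimate of Lemma \ref{lem:BD} to a local one.

\step{Step 1. Reversal.}
By reversibility,
$$
\P_\om(X_n=x)=\frac{\om_0}{1-\om_x}\prod_{0<i<x}A_i^{-1}\cdot\P^x_\om(X_n=0).
$$
Pass to the reflected environment $(1-\om_{x-i})_{i\in\Z}$, and call its law $P'$. For the rest of the proof, $\om$ and $A$ refer to this environment. Then
$$
\P(X_n=x)=E'\Big[(1+A_0)\prod_{0<i<x}A_i\cdot(1-\om_x)\,\P_\om(X_n=x)\Big].
$$
We have $E'A=E'A^{1+\al}=\gamma<1$. So the walk under $P'$ is ballistic to the right, and the positive root $\al_0$ of $E'A^{\al_0}=1$ satisfies $\al_0>1+\al$.

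Let $T_x+J$ be the time of the last visit to $x$. The quenched expected number of visits to $x$ is
$$
G_x=\om_x^{-1}(1+A_{x+1}+A_{x+1}A_{x+2}+\cdots),
$$
and $\P_\om(X_n=x)=G_x\P_\om(T_x+J=n)$. Since $E'[(1-\om_x)G_x]=\gamma/(1-\gamma)$, we obtain
\begin{equation}\label{eq:rev}
\P(X_n=x)=\frac{1+\gamma}{1-\gamma}\,\gamma^x\,b_n,\qquad b_n=\bP(T_x+J=n).
\end{equation}
Here $\bP$ is the annealed law for the environment whose $P'$-density is proportional to $(1+A_0)A_1\cdots A_{x-1}(1-\om_x)G_x$.

Given $\om$, the variables $J$ and $\tau_i=T_{i+1}-T_i$, $0\le i<x$, are independent. Under $\bP$ the $A_i$, $i<x$, are independent of each other and of $(\om_i)_{i\ge x}$. They have the marginal of $P^*$ for $0<i<x$, and a stochastically smaller one for $i\le0$. So we can couple the $\tau_i$ with the crossing times $\tau_i^*$ of the $P^*$-walk in such a way that $\tau_i\le\tau_i^*$, with equality unless the starred crossing visits $0$. By Lemma \ref{lem:BD}, $\bP(\tau_i^*\ge t)\le Ct^{-\al}$. We also recall that
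\begin{equation}\label{eq:back}
\P^j_\om(T_i<T_{j+1})\le A_{i+1}\cdots A_j\quad(i<j),\qquad E^*A<1.
\end{equation}
Fix $\delta>0$. From now on $y=n-x/v_*$ lies in $[4\delta x,x/\delta]$, and constants may depend on $\delta$. Our goal is
\begin{equation}\label{eq:goal}
b_n\sim2\al\,\cC_0^*\,xy^{-\al-1}.
\end{equation}

\step{Step 2. The tail.}
Write $J=J_-+J_+$, the total durations of the left and of the finite right excursions from $x$. Given $\om$, $J_-$ is a sum of a geometric number, with mean at most $G_x$, of independent copies of $1+\tau_{x-1}$. For $1\le p<\al$ we get
$$
\bE J_-^p\le C\,E'[G_x^{p+1}]\,\bE\tau_{x-1}^p\le C,
$$
because $p+1<\al_0$. The quenched law of $J_+$ depends only on $(\om_i)_{i\ge x}$. So by Lemma \ref{lem:BD} for $P'$,
$$
\bP(J_+>j)\le CE'[G_x\P_\om(J>j)]=C\sum_{i>j}E'\P_\om(X_i=0)\le Cj^{2-\al_0}.
$$
Hence $\bP(J>j)=o(j^{1-\al})$, uniformly in $x$. The quenched law of $J$ is nonincreasing on the even integers by \eqref{eq:cm}, and therefore
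\begin{equation}\label{eq:J}
\bP(T_x+J=n,\,J>\delta x)\le Cx^{-1}\bP(J>\delta x/2)=o(x^{-\al}).
\end{equation}
Put $k=\lceil\log^2x\rceil$. By \eqref{eq:back}, $\tau_i=\tau_i^*$ for all $i\ge k$, outside an event whose probability decays faster than any power of $x$. Also $\bP(\sum_{i<k}\tau^*_i>\delta'x)=o(x^{1-\al})$ for every $\delta'>0$. Lemma \ref{lem:BD} for $P^*$ now gives
\begin{equation}\label{eq:int}
\bP(T_x+J>n)\sim\cC_0^*\,xy^{-\al}.
\end{equation}

\step{Step 3. One crossing is long.}
Let $M=\max_{i<x}\tau_i$. We show that, for $0<\delta'\le\delta/2$,
\begin{equation}\label{eq:small}
\bP(T_x+J=n,\,J\le\delta x,\,M<\delta'x)\le(C\delta'+o(1))\,x^{-\al}.
\end{equation}
Take $t_0=x^s$ with $1/\al<s<1$. First, the probability of the event
\begin{equation}\label{eq:trunc}
\sum_{i<x}\tau_i\wedge t_0\ge x/v_*+\delta x
\end{equation}
decays faster than any power of $x$. To see this, we truncate in the manner of \cite{DPZ}. Replace $\tau_i$ by $\tau_i^*$, and replace it by $0$ if the crossing visits $i-k$. By \eqref{eq:back}, the second change is negligible. Within each residue class modulo $k$, the resulting summands are iid, lie in $[0,t_0]$ and have mean at most $1/v_*$. Chernoff's inequality gives the bound $k\exp(-cx/(kt_0))$.

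Next, let $N_t=\#\{i<x:\tau_i\ge t\}$. Let $i<j$. Until it visits $i$, the $j$th crossing is independent of $\tau_0,\dots,\tau_i$. Hence
$$
\bP(\tau_j\ge t\mid\tau_0,\dots,\tau_i)\le(E^*A)^{j-i}+Ct^{-\al}.
$$
For $t\ge t_0/2$ and large $x$, the sum of these bounds over $i+l_0\le j<x$ is at most $1/2$, where $l_0$ is a constant. Therefore $\bP(N_t>jl_0)\le Cxt^{-\al}2^{-j}$, and
\begin{equation}\label{eq:count}
\bE[N_t;N_t\ge u]\le Cxt^{-\al}e^{-cu},\qquad t\ge t_0/2,\ u\ge0.
\end{equation}

The part of the event in \eqref{eq:small} with $M<t_0$ is contained in \eqref{eq:trunc}. Consider the part with $t\le M<2t$, where $t=2^jt_0\le\delta'x$. If $\tau_i=M$, the other crossing times add up to at least $x/v_*+2\delta x$. Given these times, $J$ and $\om$, the variable $\tau_i$ has to take a prescribed value, which is at least $t$. By \eqref{eq:cm}, this has probability at most $Ct^{-1}\P_\om(\tau_i\ge t/2)$. Summing over $i$, we bound this part by
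$$
\frac Ct\,\bE\Big[N_{t/2};\ \sum_{i<x}\tau_i\wedge2t\ge x/v_*+2\delta x\Big].
$$
Outside \eqref{eq:trunc}, the last event implies $\sum_{t'}t'N_{t'}\ge\delta x$, where $t'$ runs over $t_0,2t_0,4t_0,\dots,t$. Then $N_{t'}\ge c\sqrt{x/t'}$ for one of these $t'$. Both $N_{t/2}$ and $N_{t'}$ are at most $N_{t'/2}$. So by \eqref{eq:count}, apart from the negligible contribution of \eqref{eq:trunc}, the bound is at most
$$
\frac Ct\sum_{t'}x\,t'^{-\al}e^{-c\sqrt{x/t'}}\le Cx^{-\al}\,\frac tx.
$$
Summation over $t$ proves \eqref{eq:small}.

\step{Step 4. From the tail to the local estimate.}
Let $a_n=\bP(T_x+J=n,\,M\ge\delta'x)$. Decompose this event according to the first index $i$ with $\tau_i=M$, and condition on $\om$, $J$ and the other crossing times. If the value $\tau_i=j$ contributes to $a_n$, then for even $l\ge0$ the value $\tau_i=j+l$ contributes to $a_{n+l}$, with the same index $i$. The sequences \eqref{eq:cm} are convex and nonincreasing, so
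$$
\P_\om(\tau_i=j)-\P_\om(\tau_i=j+l)\le Clj^{-2}\,\P_\om(\tau_i\ge j/2).
$$
Here $j\ge\delta'x$. Averaging and summing over $i$, we get $a_{n+l}\ge a_n-C(\delta')\,l\,x^{-\al-1}$. With \eqref{eq:J} and \eqref{eq:small}, this gives
$$
b_{n+l}\ge b_n-\big(C\delta'+C(\delta')\,l/x+o(1)\big)x^{-\al}.
$$
Thus, up to this error, $b_n$ lies between the averages of $b_{n-l}$ and of $b_{n+l}$ over even $l\in[0,\delta''x]$. (For the first average we use the inequality with $\delta/2$ in place of $\delta$.) By \eqref{eq:int}, both averages equal $2\al\cC_0^*xy^{-\al-1}(1+O(\delta'')+o(1))$. Let $x\to\infty$, then $\delta''\to0$, and finally $\delta'\to0$. This proves \eqref{eq:goal}, and by \eqref{eq:rev} the theorem.

Finally, \eqref{eq:rev} gives $\P(X_n=x)\le C\gamma^x$ for all $n$ and $x$. Together with the theorem, this yields the second line of \eqref{eq:tails}. \qed

\end{document}
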